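\documentclass[10pt, reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,parskip,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Tmd}{\mathrm{Tmd}}
\newcommand{\pc}{\mathrm{pc}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\typ}{\mathrm{typ}}
\newcommand{\hgt}{\mathrm{hgt}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Att}{\mathrm{Att}}

\begin{document}
\title{Sharp bounds on the profile complexity of tree-like graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $r$-profile of a vertex lists its distances from a set $A$ of sensors, with all distances above $r$ treated as equal. We prove that a graph of simple treewidth $w\ge2$ has at most $20^{w+1}(r+1)^w|A|$ distinct $r$-profiles. This confirms a conjecture of Beaudou, Bok, Foucaud, Quiroz and Raymond, with a better dependence on $w$ than conjectured. For the number of $r$-neighborhoods in $A$ we save a further factor of $r+1$. Both exponents of $r$ are optimal. One notion in the proof resembles the `attraction of sensors', which Bartha, Komj\'athy and Raes introduced for trees. More generally, we show that graphs of bounded treewidth without a $K_{p,q}$ minor have $O(r^p|A|)$ profiles. Finally, for treewidth $w$ we determine the growth rate in both $r$ and $w$: the largest number of $r$-neighborhoods per sensor is $\lfloor(2r+5)/3\rfloor^w$, up to a factor that is polynomial in $w$ and independent of $r$.
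\end{abstract}
\maketitle

\section{Introduction}

The \emph{metric dimension} of a graph, due to Slater \cite{Slater} and to Harary and Melter \cite{HM}, is the least number of sensors whose distance measurements tell all vertices apart. When a sensor only works up to distance $r$, what it reports is $d_r=\min\{d,r+1\}$, where $d$ is the graph distance. Given a set $A$ of sensor vertices in a graph $G$, the vector $(d_r(v,a))_{a\in A}$ is the \emph{$r$-profile} of $v$, and $\{a\in A:d(v,a)\le r\}$ is its \emph{$r$-neighborhood} in $A$. We write $\pc_r(G,A)$ and $\nc_r(G,A)$ for the numbers of distinct $r$-profiles and $r$-neighborhoods among the vertices within distance $r$ of $A$. These quantities are known as the \emph{profile complexity} and the \emph{neighborhood complexity}. The \emph{threshold-$r$ metric dimension} $\Tmd_r(G)$ is the least size of a set $A$ with $\pc_r(G,A)=|V(G)|$.

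Bartha, Komj\'athy and Raes \cite{BKR} found the largest trees with a given value of $\Tmd_r$. These have about $r^2/3$ vertices per sensor. For graphs of treewidth $w$, Beaudou, Bok, Foucaud, Quiroz and Raymond \cite{BBFQR} proved that $\pc_r(G,A)\le w^{O(w)}r^{w+1}|A|$, and the exponent $w+1$ is optimal \cite{JR}. They also showed that outerplanar graphs have only $O(r^2|A|)$ profiles, although their treewidth can be two. Outerplanar graphs are the graphs of \emph{simple treewidth} at most two (see Definition \ref{def:stw}), and it is conjectured in \cite{BBFQR} that simple treewidth $w$ always gives $w^{O(w)}r^w|A|$ profiles. Our main result proves this conjecture.

\begin{theorem}[Upper bounds for simple treewidth]\label{thm:main}
Let $w\ge2$ and $r\ge1$. If $G$ has simple treewidth at most $w$, then for all $A\subseteq V(G)$,
\[
\pc_r(G,A)\le 20^{w+1}(r+1)^{w}|A|\qquad\text{and}\qquad \nc_r(G,A)\le 20^{w+1}(r+1)^{w-1}|A|.
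\]
\end{theorem}

For all $r$ and $w$, both bounds are sharp up to a factor $2^{O(w)}$; see Proposition \ref{prop:lower}. For general $w$, the best exponent in the literature was $w+1$ for both quantities.

Our proof has a parallel in the central idea of \cite{BKR}. There, each vertex of a tree is assigned to the set of sensors that measure it directly. The vertices assigned to one set form its \emph{attraction}, and each attraction is bounded separately. We assign to each possible measurement a set of at most $w$ sensors, which meet at a clique of the graph. We then move this clique by local steps. As with the transformations in \cite{BKR}, a step either loses nothing or produces a larger configuration. In a largest configuration only the first outcome is possible, and this forces the attractions to be small.

We add two further results. Theorem \ref{thm:minor} shows that, under bounded treewidth, the exponent of the profile complexity is controlled by an excluded complete bipartite minor. Theorem \ref{thm:tw} gives the growth rate in both $r$ and $w$ for ordinary treewidth. Their proofs are phrased in terms of the \emph{types} and the \emph{heights} of \cite{BKR}, respectively.

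\subsection{Related work and open questions}

\emph{Order and metric dimension.} Hernando et al.\ \cite{HMPSW} determined the largest order of a graph with given diameter and metric dimension. Beaudou et al.\ \cite{BDFHMP} studied this question for trees, outerplanar graphs and minor-free graphs. For the threshold version see \cite{TFL,BKR}.

\emph{Sparse graph classes.} Among classes closed under subgraphs, linearity of $\nc_r$ in $|A|$ for every $r$ characterizes bounded expansion \cite{RSS}. Joret and Rambaud \cite{JR} showed that the dependence on $r$ is polynomial when a minor is excluded, and is $O(r^4)$ for planar graphs. For $K_h$-minor-free graphs, \cite{BBFQR} gives $O_h(r^{3h-3}|A|)$ profiles. Fredslund-Hansen, Mozes and Weimann \cite{FMW} recently proved a tight quadratic bound on the number of distance patterns on one face of a planar graph. This is related to the case $w=3$ of Theorem \ref{thm:main}, in which the graphs are planar.

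\emph{Dependence on the treewidth.} Berthe, Foucaud, Lehtil\"a and Parreau \cite{BFLP} determined the maximum of $\nc_1$ for treewidth $w\ge2$, which is about $2^w|A|$. They state the growth rate in $r$ and $w$ as an open problem. The bounds they quote are $\Omega(w^{-w}r^w|A|)$ for $r\ge2^w(w+1)$, from \cite{JR}, and $w^{O(w)}r^{w+1}|A|$, from \cite{BBFQR}. Theorem \ref{thm:tw} and Proposition \ref{prop:lower} close this gap up to a factor $O(w^6)$.

\emph{Open questions.} We do not know whether Theorem \ref{thm:minor} holds without a bound on the treewidth. That would give the optimal exponent $h-1$ for $K_h$-minor-free graphs. We also leave open whether the graphs of Theorem \ref{thm:minor} satisfy $\nc_r(G,A)=O(r^{p-1}|A|)$, and whether the polynomial factor in Theorem \ref{thm:tw} can be replaced by a constant.

Section \ref{sec:model} contains the remaining statements and an outline of the proofs, and Section \ref{sec:prelim} collects two facts about shortest paths. Theorem \ref{thm:main} is proved in Sections \ref{sec:A}--\ref{sec:C}, and the matching constructions are in Section \ref{sec:lower}. Sections \ref{sec:minor} and \ref{sec:tw} prove Theorems \ref{thm:minor} and \ref{thm:tw}.

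\section{Model and results}\label{sec:model}

Graphs are finite, simple and undirected, and $r\ge1$ is an integer. A vertex set is \emph{connected} if it induces a connected subgraph. Tree decompositions are rooted. If $B$ is a nonempty connected vertex set, then the nodes whose bags meet $B$ form a subtree. We call the node of this subtree nearest to the root the \emph{top} of $B$.

To treat profiles and neighborhoods together, we give each sensor its own range.

\begin{defn}[Sensors and traces]
A \emph{sensor} is a pair $s=(x_s,\tau_s)$, with \emph{position} $x_s\in V(G)$ and \emph{range} $\tau_s\in\{0,\dots,r\}$. It \emph{measures} $v$ if $d(v,x_s)\le\tau_s$. The \emph{trace} of $v$ on a set $S$ of sensors is the set of sensors in $S$ that measure $v$. The number of distinct nonempty traces is denoted by $N(G,S)$.
\end{defn}

With this notation,
\begin{equation}\label{eq:translate}
\nc_r(G,A)=N(G,A\times\{r\}),\qquad \pc_r(G,A)=N(G,A\times\{0,\dots,r\}).
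\end{equation}

\begin{defn}[Simple treewidth \cite{KU}]\label{def:stw}
A \emph{simple $w$-tree} is built from $K_{w+1}$ by repeating the following step: choose a clique of size $w$ that lies in exactly one clique of size $w+1$, and join a new vertex to all of its vertices. A graph has \emph{simple treewidth} at most $w$ if it is a subgraph of a simple $w$-tree.
\end{defn}

The simple treewidth of a graph equals its treewidth or exceeds it by one \cite{KU}. By \eqref{eq:translate}, Theorem \ref{thm:main} is a consequence of the next statement.

\begin{prop}\label{prop:main}
If $G$ has simple treewidth at most $w$, where $w\ge2$, then every set $S$ of sensors satisfies $N(G,S)\le20^{w+1}(r+1)^{w-1}|S|$.
\end{prop}

Applying Theorem \ref{thm:main} to a set $A$ with $\pc_r(G,A)=|V(G)|$ gives the following.

\begin{corollary}[Threshold metric dimension]
A graph $G$ of simple treewidth at most $w$, where $w\ge2$, has $\Tmd_r(G)\ge|V(G)|/\big(20^{w+1}(r+1)^w\big)$.
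\end{corollary}

In our second theorem, the treewidth only affects the constant.

\begin{theorem}[Excluding a complete bipartite minor]\label{thm:minor}
For all $p,q\ge2$ and $w\ge1$ there is a constant $C$ with the following property. If $G$ has treewidth at most $w$ and no $K_{p,q}$ minor, then $\pc_r(G,A)\le C(r+1)^p|A|$ for all $r$ and all $A\subseteq V(G)$.
\end{theorem}

For the last two statements, set
\begin{equation}\label{eq:Q}
\lambda:=\left\lceil\frac{r+1}{3}\right\rceil,\qquad Q:=r+2-\lambda=\left\lfloor\frac{2r+5}{3}\right\rfloor .
\end{equation}
Since $r+1\le3\lambda\le r+3$, we have $2\lambda-1\le Q$ and $r+1\le 3Q/2$.

\begin{theorem}[Growth rate for treewidth]\label{thm:tw}
If $G$ has treewidth at most $w$, then every set $S$ of sensors satisfies
\[
N(G,S)\le(w+1)\binom{w+5}{5}Q^w|S|.
\]
In particular, $\nc_r(G,A)=O(w^6Q^w|A|)$ and $\pc_r(G,A)=O(w^6Q^{w+1}|A|)$, with absolute implied constants.
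\end{theorem}

\begin{prop}[Lower bounds]\label{prop:lower}
For all $w,r\ge1$ there are graphs $G$ of treewidth at most $w$ and arbitrarily large sets $A,A'\subseteq V(G)$ with
\[
\nc_r(G,A)\ge Q^w|A|/3\qquad\text{and}\qquad\pc_r(G,A')\ge Q^{w+1}|A'|/5 .
\]
\end{prop}

Graphs of treewidth $w-1$ have simple treewidth at most $w$, so Proposition \ref{prop:lower} gives the sharpness of Theorem \ref{thm:main}. Graphs of treewidth $p-1$ have no $K_{p,p}$ minor, so the exponent in Theorem \ref{thm:minor} is optimal whenever $q\ge p$ and $w\ge p-1$.

\subsection{Discussion and methodology}

The exponent $w+1$ in \cite{BBFQR} comes from the Sauer--Shelah lemma and the fact that balls in a $K_{w+2}$-minor-free graph have VC-dimension at most $w+1$ \cite{CEV,BT}. Simple $w$-trees contain $K_{w+1}$, so excluding a clique minor cannot give more. We count the traces directly instead.

\subsubsection*{Methodology, sketch of proof}
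The proof of Proposition \ref{prop:main} has three steps.

Step A: A subset $S'$ of the sensors divides the simple $w$-tree into Voronoi cells. We describe a trace by such a subset and a clique with one vertex in each cell, and we take $S'$ as large as possible. Exchanging one vertex of the clique then does not change the trace described. This is a discrete version of counting the regions of a hyperplane arrangement by their faces of lowest dimension.

Step B: If $|S'|<w$, then all admissible cliques are connected by such exchanges. If $|S'|=w$, then there are at most two of them. So each $S'$ attracts a bounded number of traces, and there are $O_w(|S|^w)$ traces in total.

Step C: We split the graph into regions with about $r$ sensors each, and replace the sensors outside a region by $O(wr)$ sensors on its boundary. The splitting uses least common ancestors, as in \cite{BBFQR}. Allowing $r$ sensors inside each region is what saves the additional factor of $r$ for neighborhoods.

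For Theorem \ref{thm:minor}, we show that too many profiles would yield many connected sets of distinct types, all passing through one bag. For Theorem \ref{thm:tw}, we describe a trace by the distances to a separator, as is done in \cite{JR,BBFQR,BHMR}. The new point is that the number of possible distances to a separator vertex is at most twice its height.

\section{Preliminaries: Cells, types and heights}\label{sec:prelim}

The first fact is the standard connectivity of Voronoi cells.

\begin{claim}[Cells are connected]\label{claim:cells}
In a connected graph with positive edge lengths, fix vertices $a_1,\dots,a_n$ and reals $\theta_1,\dots,\theta_n$, and let $e_j(y):=d(y,a_j)-\theta_j$. Let $C_j$ be the set of vertices $y$ at which $e_j(y)$ is the unique minimum of $e_1(y),\dots,e_n(y)$. If $y\in C_j$, then every shortest path from $y$ to $a_j$ lies in $C_j$. In particular, $C_j$ is empty or connected. The same holds if ties for the minimum are broken by a fixed order of the indices.
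\end{claim}

\begin{proof}
Along an edge of a shortest path to $a_j$, the value of $e_j$ drops by the length of that edge. No $e_l$ drops by more.
\end{proof}

The next definition is taken from \cite{BKR}, where it is given for trees.

\begin{defn}[Type and height]
For vertices $a,b,x$ in one component of $G$, let
\[
\typ_{a,b}(x):=\frac{d(x,a)-d(x,b)+d(a,b)}2,\qquad \hgt_{a,b}(x):=\frac{d(x,a)+d(x,b)-d(a,b)}2 .
\]
\end{defn}

The height is zero exactly on the shortest paths between $a$ and $b$.

\begin{claim}[Constant type]\label{claim:type}
Suppose that $y$ lies on a shortest path from $v$ to $a$ and on a shortest path from $v$ to $b$. Then $\typ_{a,b}$ is constant on every shortest path from $v$ to $y$.
\end{claim}

\begin{proof}
A vertex $x$ of such a path has $d(x,a)=d(v,a)-d(v,x)$ and $d(x,b)=d(v,b)-d(v,x)$.
\end{proof}

\section{Step A: Assigning traces to attractions}\label{sec:A}

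The goal of this section and the next is a bound that does not depend on $r$.

\begin{lemma}\label{lem:few}
If $G$ has simple treewidth at most $w$, where $w\ge2$, then $N(G,S)\le2^{w+1}\sum_{j=1}^w\binom{|S|}{j}$.
\end{lemma}

Let $H$ be a simple $w$-tree containing $G$. Give length $1$ to the edges of $G$ and length $r+1$ to the other edges of $H$. A vertex of $G$ then has the same trace in $H$ as in $G$. For $y\in V(H)$, let $\prec_y$ be the linear order on $S$ by increasing value of $d_H(y,x_s)-\tau_s$, with ties broken by one fixed order of $S$. The trace of $y$ is an initial segment of $\prec_y$.

For a nonempty $S'\subseteq S$, the \emph{cell} of $s\in S'$ is the set of vertices $y$ for which $s$ is the $\prec_y$-first element of $S'$. The cells partition $V(H)$, and each is empty or connected by Claim \ref{claim:cells}.

\begin{defn}[Transversals and flips]
A clique of $H$ is \emph{exposed} if it has fewer than $w$ vertices, or if it has $w$ vertices and lies in exactly one clique of size $w+1$. A \emph{transversal} of a partition of $V(H)$ into $j$ parts is an exposed clique with exactly one vertex in each part. Two transversals differ by a \emph{flip} if their union is an exposed clique of size $j+1$.
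\end{defn}

\begin{defn}[Anchors and attraction]
For a nonempty $S'\subseteq S$ and a vertex $y$, let $I(S',y)$ be the set of sensors that strictly precede all of $S'$ in $\prec_y$. For a vertex set $K$, let $I(S',K):=\bigcup_{y\in K}I(S',y)$. An \emph{anchor} of a trace $X$ is a pair $(S',K)$ such that $K$ is a transversal of the $|S'|$ cells of $S'$ and
\[
X\setminus S'=I(S',K).
\]
Its \emph{size} is $|S'|=|K|\le w$. The \emph{attraction} $\Att(S')$ is the set of nonempty traces for which some anchor of largest size has the form $(S',K)$.
\end{defn}

\subsection{Properties of flips and their consequences}

\begin{lemma}[A flip preserves or enlarges an anchor]\label{lem:enlarge}
Let $(S',K)$ be an anchor of $X$, and let the transversal $K'$ differ from $K$ by a flip. Then $(S',K')$ is an anchor of $X$, or $X$ has an anchor of size $|S'|+1$.
\end{lemma}

\begin{lemma}[Structure of the transversals]\label{lem:flips}
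Let $w\ge2$, and partition a simple $w$-tree into $j\le w$ nonempty connected parts.
\begin{itemize}
\item[(i)] If $j=w$, there are at most two transversals.
\item[(ii)] If $j<w$, any two transversals are joined by a sequence of flips.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:few} subject to Lemmas \ref{lem:enlarge} and \ref{lem:flips}]
Let $X\ne\emptyset$ be the trace of $v$, and let $s$ be its $\prec_v$-last element. Since $w\ge2$, the clique $\{v\}$ is exposed, so $(\{s\},\{v\})$ is an anchor of $X$. Hence every nonempty trace lies in some $\Att(S')$ with $1\le|S'|\le w$.

Let $X\in\Att(S')$. If $|S'|=w$, then Lemma \ref{lem:flips}(i) leaves at most two possibilities for $X\setminus S'$. Suppose that $|S'|<w$. As $X$ has no larger anchor, Lemma \ref{lem:enlarge} shows that every flip turns an anchor $(S',K)$ of $X$ into another one. By Lemma \ref{lem:flips}(ii), we get $X\setminus S'=I(S',K)$ for \emph{every} transversal $K$, so $S'$ determines $X\setminus S'$. In both cases there are at most $2^w$ choices for $X\cap S'$. Thus $|\Att(S')|\le2^{w+1}$, and we sum over $S'$.
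\end{proof}

\subsection{Proof that a flip preserves or enlarges an anchor}

\begin{proof}[Proof of Lemma \ref{lem:enlarge}]
Write $K\setminus K'=\{y\}$ and $K'\setminus K=\{y'\}$. Let $I:=I(S',K)=X\setminus S'$ and $I':=I(S',K')$. Both sets are disjoint from $S'$. If $I=I'$, then $(S',K')$ is an anchor. Otherwise we find $s\notin S'$ such that $(S'',K\cup K')$ is an anchor, where $S'':=S'\cup\{s\}$. The clique $K\cup K'$ is exposed by the definition of a flip.

{\bf Case 1:} Assume that $I'\not\subseteq I$. Let $s$ be the $\prec_{y'}$-first element of $I'\setminus I=I(S',y')\setminus I$. On passing to $S''$, the vertex $y'$ moves to the cell of $s$. Since $s\notin I$, every $z\in K$ stays in its cell and has $I(S'',z)=I(S',z)$. Hence $K\cup K'$ is a transversal for $S''$. The choice of $s$ gives $I(S'',y')\subseteq I$, and therefore $I(S'',K\cup K')=I=X\setminus S''$.

{\bf Case 2:} Assume that $I'\subsetneq I$. Let $s$ be the $\prec_y$-last element of $I\setminus I'=I(S',y)\setminus I'$. Now $y$ moves to the cell of $s$, while every $z\in K'$ stays in its cell and has $I(S'',z)=I(S',z)$. Again $K\cup K'$ is a transversal for $S''$. The set $I(S'',y)$ is contained in $I\setminus\{s\}$, and it contains all elements of $I\setminus I'$ other than $s$. Therefore $I(S'',K\cup K')=I\setminus\{s\}=X\setminus S''$.
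\end{proof}

\section{Step B: Connecting the transversals}\label{sec:B}

\begin{proof}[Proof of Lemma \ref{lem:flips}]
We use induction along the construction of the simple $w$-tree $H$. In $K_{w+1}$, all proper subsets of the vertex set are exposed. If $j=w$, then one part has two vertices and the others have one, so there are two transversals. If $j<w$, we can pass between any two transversals by changing one vertex at a time.

Now let $H$ arise from $H'$ by joining $v$ to the clique $F$. The exposed cliques of $H$ are the exposed cliques of $H'$ other than $F$, together with the proper subsets of $F\cup\{v\}$ that contain $v$.

{\bf Case 1:} Assume that $\{v\}$ is a part. Then every transversal contains $v$ and lies in $F\cup\{v\}$. If this clique misses a part, there is no transversal. Otherwise the argument for $K_{w+1}$ applies to $F\cup\{v\}$, as it only uses subsets containing $v$.

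{\bf Case 2:} Assume that the part of $v$ has another vertex. Being connected, it contains some $v'\in F$. Since $F$ is a clique, deleting $v$ leaves a partition of $H'$ into $j$ nonempty connected parts, and the induction hypothesis applies to it.

Let $j=w$. If $F$ misses a part, then $H$ and $H'$ have the same transversals. If $F$ meets all parts, then $H$ loses the transversal $F$ and gains exactly one, namely $(F\setminus\{v'\})\cup\{v\}$. This proves (i).

Let $j<w$. The transversals of $H$ that avoid $v$ are those of $H'$. A transversal containing $v$ is turned into one of them by the flip that replaces $v$ with $v'$. A flip between $K$ and $K'$ in $H'$ is still a flip in $H$, unless $K\cup K'=F$. In that case, obtain $K_v$ and $K'_v$ from $K$ and $K'$ by replacing their vertex in the part of $v$ with $v$. Any two consecutive terms of $K,K_v,K'_v,K'$ are equal, or their union has $j+1=w$ vertices and contains $v$. So $K$ and $K'$ are still joined by flips, which proves (ii).
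\end{proof}

\section{Step C: Splitting the graph into regions}\label{sec:C}

\begin{lemma}[Regions]\label{lem:regions}
Let $G$ have treewidth at most $w$, and let $1\le n\le|S|$. There are at most $9|S|/n$ pairs $(Z,S_0)$, with $Z\subseteq V(G)$, $|Z|\le2w+2$, $S_0\subseteq S$ and $|S_0|<n$, such that every vertex $v$ can be assigned a pair with the following property: every path from $v$ to the position of a sensor in $S\setminus S_0$ meets $Z$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main} subject to Lemma \ref{lem:regions}]
If $|S|\le r$, then Lemma \ref{lem:few} gives $N(G,S)\le2^{w+1}w|S|^w\le20^{w+1}(r+1)^{w-1}|S|$. Otherwise apply Lemma \ref{lem:regions} with $n=r+1$, and consider the vertices $v$ assigned to one pair $(Z,S_0)$. A sensor $s\notin S_0$ measures $v$ if and only if $d_r(v,z)+d(z,x_s)\le\tau_s$ for some $z\in Z$. Hence the trace of $v$ on $S$ is determined by its trace on
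\[
S_1:=S_0\cup\big(Z\times\{0,\dots,r\}\big),
\]
and it is empty if the latter is empty. We have $|S_1|\le m:=(2w+3)(r+1)\le\frac72w(r+1)$. By Lemma \ref{lem:few} and the inequality $\sum_{j\le w}\binom mj\le(em/w)^w$,
\[
N(G,S_1)\le2(7e)^w(r+1)^w\le2\cdot20^w(r+1)^w .
\]
Multiplying by the number of pairs, which is at most $9|S|/(r+1)$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:regions}]
Take a tree decomposition of width at most $w$ in which each node has at most two children. Place each sensor at one node whose bag contains its position. Go through the nodes from the leaves upwards. Mark a node if at least $n$ sensors are placed at it or at descendants reachable from it through unmarked nodes. This marks at most $|S|/n$ nodes, and each component of unmarked nodes carries fewer than $n$ sensors.

Next mark the root, and then all least common ancestors of pairs of marked nodes. At most $2(|S|/n+1)-1\le3|S|/n$ nodes are now marked. Each component of unmarked nodes has one marked neighbor above it and at most one below it. There are at most $6|S|/n$ components.

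For each component, let $Z$ be the union of the bags of its marked neighbors, and let $S_0$ consist of the sensors placed in it. This pair serves all vertices in the bags of the component, by the separation property of tree decompositions. For each marked node, its bag together with $S_0=\emptyset$ serves the vertices of that bag.
\end{proof}

\section{Graphs with many profiles}\label{sec:lower}

We start from a path with pendant paths, as in the extremal trees of \cite{BKR}, and add $w-1$ hubs.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $g:=\lfloor Q/2\rfloor$, and let $L$ be a large multiple of $g$. Take a path $y_0y_1\cdots y_L$ and hubs $z_1,\dots,z_{w-1}$, and attach a pendant path of length $r$ to each hub. For every
\[
0\le i<L,\qquad \lambda\le\alpha\le r,\qquad \beta\in\{\lambda,\dots,r+1\}^{w-1},
\]
add a vertex $v(i,\alpha,\beta)$. Join it by new paths, called \emph{legs}, of length $\alpha$ to $y_i$ and of length $\beta_j$ to each $z_j$. Deleting the hubs leaves a forest, so the resulting graph $G$ has treewidth at most $w$.

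A path from $v=v(i,\alpha,\beta)$ to a hub or to some $y_l$ uses either one leg or at least three, and three legs have total length at least $3\lambda>r$. Therefore
\begin{equation}\label{eq:legs}
d_r(v,z_j)=\beta_j,\qquad d_r(v,y_l)=\min\{\alpha+|i-l|,\,r+1\}.
\end{equation}

Let $A$ consist of all $y_l$, the hubs and their pendant paths. For $r\le i<L-r$, the $r$-neighborhood of $v$ in $A$ determines $(i,\alpha,\beta)$ by \eqref{eq:legs}. So $\nc_r(G,A)\ge(L-2r)(Q-1)Q^{w-1}$, while $|A|=L+1+(w-1)(r+1)$. As $Q-1\ge Q/2$, the first bound holds for large $L$.

Let $A'$ consist of the hubs and the $y_l$ with $g\mid l$. Consider only the $Q-g$ values $\alpha\le r+1-g$. Suppose that $v=v(i,\alpha,\beta)$ and $v'=v(i',\alpha',\beta')$ have the same profile, where $i\le i'$. Then $\beta=\beta'$. The last $y_l\in A'$ with $l\le i$ is within distance $r$ of $v$, so $\alpha+i=\alpha'+i'$. If $i<i'$, then $\alpha'\le r-g$. The first $y_l\in A'$ with $l>i'$ is then within distance $r$ of $v'$ and farther from $v$, a contradiction. Hence $\pc_r(G,A')\ge L(Q-g)Q^{w-1}$, while $|A'|=L/g+w$. As $g(Q-g)\ge2Q^2/9$, the second bound holds for large $L$.
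\end{proof}

\section{Excluding a complete bipartite minor}\label{sec:minor}

In this section $G$ has treewidth at most $w$ and no $K_{p,q}$ minor, where $p,q\ge2$. Put
\[
n:=p+1,\qquad T:=(w+1)\,pq\,n^{2n+1}.
\]
Call a finite nonempty set of integer vectors \emph{rich} if every axis-parallel line that meets it contains at least $T$ of its points. Such sets are a version of the pseudo-cubes used in multiclass learning \cite{DS}, and the next claim is a crude Sauer-type lemma for them.

\begin{claim}\label{claim:peel}
Let $F\subseteq\{0,\dots,r\}^m$. If no projection of $F$ to $n$ coordinates contains a rich set, then $|F|\le m!\,T^m(r+1)^p$.
\end{claim}

\begin{proof}
This is clear for $m\le p$. For $m\ge n$, the set $F$ has no rich subset, since fixing $m-n$ coordinates in one would give a rich subset of a projection. So we can empty $F$ by repeatedly choosing a line that contains at least one but fewer than $T$ remaining points, and deleting these points. No line is chosen twice. Thus $|F|$ is at most $T$ times the total size of the $m$ projections of $F$ to $m-1$ coordinates, and the claim follows by induction.
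\end{proof}

\begin{lemma}[No rich sets]\label{lem:rich}
Let $a_1,\dots,a_n$ lie in one component of $G$. Then the set of vectors $(d(v,a_1),\dots,d(v,a_n))$, with $v$ in that component, has no rich subset.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:minor} subject to Lemma \ref{lem:rich}]
We may assume $A\neq\emptyset$. Apply Lemma \ref{lem:regions} to $A\times\{r\}$ with parameter $1$. This gives at most $9|A|$ pairs $(Z,\emptyset)$. The profile on $A$ of a vertex $v$ assigned to such a pair is determined by its profile on $Z$. There are at most $2^{2w+2}$ possibilities for $Z':=\{z\in Z:d(v,z)\le r\}$. For each of them, Lemma \ref{lem:rich} and Claim \ref{claim:peel} leave at most $(2w+2)!\,T^{2w+2}(r+1)^p$ vectors $(d(v,z))_{z\in Z'}$.
\end{proof}

\subsection{Preliminaries to treating rich sets}

An \emph{$i$-line} is a set of vertices in the component of $a_1,\dots,a_n$ on which $d(\cdot,a_j)$ is constant for every $j\ne i$.

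\begin{claim}[Connecting a line within types]\label{claim:bodies}
Every $i$-line can be partitioned into at most $p(q-1)$ classes with the following property. For each class $X$ there are two distinct indices $j,l\neq i$ and a connected set $B(X)\supseteq X$ on which $\typ_{a_j,a_l}$ is constant.
\end{claim}

\begin{proof}
For $j\ne i$, let $\theta_j$ be the value of $d(\cdot,a_j)$ on the line. Define $e_j$ and the $p$ cells $C_j$ as in Claim \ref{claim:cells}, without breaking ties. For $v$ on the line and $j\ne i$, fix a shortest path $P_j(v)$ from $v$ to $a_j$. Every vertex $y$ of this path satisfies
\begin{equation}\label{eq:excess}
e_j(y)=\min_{l\ne i}e_l(y)=-d(v,y).
\end{equation}
So $y$ lies in $C_j$ or in no cell. The vertices of $P_j(v)$ in no cell form an initial segment, by Claim \ref{claim:cells}, and we call it a \emph{stem}. It contains $v$, since $p\ge2$. At its last vertex we have $e_j=e_l$ for some $l\notin\{i,j\}$. That vertex lies on shortest paths from $v$ to both $a_j$ and $a_l$, so $e_j=e_l$ on the whole stem by Claim \ref{claim:type}. We label the stem with one such pair $\{j,l\}$.

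The \emph{fan} of $v$ is the union of its $p$ stems. Suppose that $q$ fans are pairwise disjoint. Then $a_j\in C_j$ for each $j\neq i$, as otherwise $a_j$ would belong to all fans. Hence the cells are nonempty and connected, and every fan is disjoint from and adjacent to each of them. This gives a $K_{p,q}$ minor, a contradiction.

A maximal family of disjoint fans therefore has at most $p(q-1)$ stems in total. Assign each $v$ on the line to one of these stems that meets its fan. This defines the classes. Suppose that the fan of $v$ meets its assigned stem at $y$, and that this stem has label $\{j,l\}$. Both $e_j(y)$ and $e_l(y)$ attain the minimum in \eqref{eq:excess}, and this minimum is $-d(v,y)$. So $y$ lies on shortest paths from $v$ to $a_j$ and to $a_l$. By Claim \ref{claim:type}, $\typ_{a_j,a_l}$ is constant on a shortest path from $v$ to $y$. Let $B(X)$ be the union of the stem and these paths, over all $v$ in its class $X$.
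\end{proof}

\subsection{Proof that there are no rich sets}

\begin{proof}[Proof of Lemma \ref{lem:rich}]
Suppose that there is a rich subset, and let $U$ contain one vertex for each of its vectors. For each $i$, the set $U$ splits into at most $|U|/T$ maximal $i$-lines. Split these into \emph{$i$-classes} by Claim \ref{claim:bodies}. Each $v\in U$ lies in one $i$-class for every $i$. Let $\pi_i(v)$ be the pair of indices of that class, and call $(\pi_1(v),\dots,\pi_n(v))$ the \emph{color} of $v$.

Split every class by color. The total number of resulting sets is at most
\[
n\cdot\frac{|U|}{T}\cdot p(q-1)\cdot n^{2n}<\frac{|U|}{w+1}.
\]
As long as one of these sets has between $1$ and $w+1$ remaining vertices, delete those vertices from $U$. Each set is used at most once, so some vertex survives. Let $U'$ be the set of survivors that have its color $(\pi_1,\dots,\pi_n)$. Every class that meets $U'$ contains at least $w+2$ vertices of $U'$.

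Choose $\varphi(i)\in\pi_i$ for each $i$, and let $J\subseteq\{1,\dots,n\}$ be a cycle of the map $\varphi$. Fix a tree decomposition of width at most $w$. Among the $i$-classes that meet $U'$ and have $i\in J$, choose $X$ so that the top $t$ of $B(X)$ is as far from the root as possible. Say that $X$ is an $i$-class, and take $i'\in J$ with $\varphi(i')=i$. Then $\pi_{i'}=\{i,l\}$ for some $l\ne i$.

Take $w+2$ vertices of $X\cap U'$. They have distinct distances from $a_i$ and equal distances from $a_l$, so they have distinct values of $\typ_{a_i,a_l}$. Let $Y_1,\dots,Y_{w+2}$ be their $i'$-classes. This type is constant on each $B(Y_h)$, so the sets $B(Y_h)$ are pairwise disjoint. Each $B(Y_h)$ meets $B(X)$, and hence meets the bag of $t$ or of a descendant of $t$. Its top is no farther from the root than $t$, so it meets the bag of $t$. That bag thus has at least $w+2$ vertices, a contradiction.
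\end{proof}

\section{Improved bound for treewidth based on heights}\label{sec:tw}

The proof of Theorem \ref{thm:tw} reduces to the following statement about trees.

\begin{defn}[Records and their weights]
Let $U$ be a rooted tree with a linear order $<$ on its vertices. A vertex $u$ is a \emph{record} if it is the largest vertex on its path to the root. Its \emph{frontier} $\Fr_U(u)$ is the set of vertices $x>u$ all of whose proper ancestors are at most $u$. Let $h(u,x)$ be the distance in $U$ from $x$ to the root path of $u$, and set
\[
\omega_U(u):=\prod_{x\in\Fr_U(u)}\min\Big\{1,\frac{2h(u,x)}Q\Big\}.
\]
Let $W_j(U)$ be the sum of $\omega_U(u)$ over all records $u$ with $|\Fr_U(u)|\le j$.
\end{defn}

\begin{lemma}\label{lem:records}
Let $g\ge1$ and $j\geq 0$. If all vertices of $U$ have depth less than $g\lambda$, where the root has depth $0$, then $W_j(U)\le\binom{j+2g-1}{2g-1}$.
\end{lemma}

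\begin{proof}[Proof of Theorem \ref{thm:tw} subject to Lemma \ref{lem:records}]
Fix a tree decomposition of width at most $w$. Order $V(G)$ so that vertices whose top is farther from the root are smaller. Let $D(u)$ be the component of $u$ in the subgraph induced by the vertices that are at most $u$. Let $C(u)$ be the set of neighbors of $D(u)$ outside $D(u)$. The top of $D(u)$ is the top of $u$, and its bag contains $C(u)\cup\{u\}$. Hence $|C(u)|\le w$. If $C(u)\ne\emptyset$ and $u^+:=\min C(u)$, then $u^+>u$ and $D(u)\subseteq D(u^+)$. It follows that $C(u)\subseteq\{u^+\}\cup C(u^+)$.

{\bf Assigning the traces.} Let $X\ne\emptyset$ be the trace of $v$. For a vertex set $Y$, let
\[
X_Y:=\{s\in S:\ d(v,y)+d(y,x_s)\le\tau_s\text{ for some }y\in Y\}\subseteq X .
\]
The sequence $v,v^+,v^{++},\dots$ ends in a vertex with $C(\cdot)=\emptyset$. Let $u$ be its first term with $X_{C(u)}\ne X$. Then $X=X_{\{u\}\cup C(u)}$. Choose $s\in X\setminus X_{C(u)}$ minimizing $\tau_s-d(u,x_s)$, and assign $X$ to the pair $(s,u)$. Since $d(v,u)\le\tau_s-d(u,x_s)$, we have
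\[
X=X_{C(u)}\cup\{s'\in S:\ \tau_{s'}-d(u,x_{s'})\ge\tau_s-d(u,x_s)\}.
\]
So $X$ is determined by $(s,u)$ and the vector $(d_r(v,x))_{x\in C(u)}$.

{\bf Counting the traces of one pair.} For every $x\in C(u)$,
\begin{equation}\label{eq:window}
\tau_s-d(x,x_s)<d(v,x)\le\tau_s-d(u,x_s)+d(u,x).
\end{equation}
This interval contains exactly $2\,\hgt_{x_s,u}(x)$ integers. Put $m_x:=\min\{2\,\hgt_{x_s,u}(x),Q\}$. We now use a case distinction from \cite{HMPSW}. If all entries of the vector lie in $\{\lambda,\dots,r+1\}$, a set of size $Q$, there are at most $\prod_x m_x$ possibilities. Otherwise $d(v,z)\le\lambda-1$ for some $z\in C(u)$. Then every entry $d_r(v,x)$ is within $\lambda-1$ of $d_r(z,x)$, which leaves at most $2\lambda-1\le Q$ values. So each choice of $z$ again gives at most $\prod_x m_x$ possibilities. Altogether, at most
\begin{equation}\label{eq:pair}
(w+1)\prod_{x\in C(u)}m_x
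\end{equation}
traces are assigned to $(s,u)$.

{\bf Summing over $u$.} Fix $s$, and let $U$ be a shortest-path tree rooted at $x_s$ on the vertices within distance $r$ of $x_s$. Suppose that some trace is assigned to $(s,u)$. Then $u\in U$, and by \eqref{eq:window} all vertices of $C(u)$ have positive height. So the root path of $u$ avoids $C(u)$. In the language of \cite{BKR}, $s$ would measure $u$ \emph{directly} if the other sensors were the vertices of $C(u)$. The root path therefore lies in $D(u)$, and $u$ is a record.

If $x\in\Fr_U(u)$, then the proper ancestors of $x$ lie in $D(u)$, so $x\in C(u)$. Moreover $\hgt_{x_s,u}(x)\le h(u,x)$, because $U$ preserves distances from $x_s$ and does not shorten any distance. Hence $|\Fr_U(u)|\le w$, and \eqref{eq:pair} is at most $(w+1)Q^w\omega_U(u)$. As $r<3\lambda$, Lemma \ref{lem:records} gives $W_w(U)\le\binom{w+5}5$. Summing over $u$ and $s$ proves the bound on $N(G,S)$. The other two bounds follow from \eqref{eq:translate} and $r+1\le3Q/2$.
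\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:records}]
We use induction on $g$ and then on $j$, starting from $W_{-1}=0$. Let $z$ be the largest vertex of depth less than $\lambda$, and let $P$ be the path from the root to $z$. We split the records $u$ with $|\Fr_U(u)|\le j$ into two groups.

{\bf Case 1:} Assume that $u<z$. The first vertex $x$ of $P$ with $x>u$ belongs to $\Fr_U(u)$. Exactly $h(u,x)$ vertices $y$ of $P$ lie off the root path of $u$ and at or before $x$. For such a $y$, let $U_y$ be $U$ with $y$ and its descendants deleted. Then $u$ is a record of $U_y$, and $\Fr_{U_y}(u)\subseteq\Fr_U(u)\setminus\{x\}$. Therefore $\omega_U(u)\le\frac{2h(u,x)}Q\,\omega_{U_y}(u)$ for each such $y$, and averaging gives $\omega_U(u)\le\frac2Q\sum_y\omega_{U_y}(u)$. The path $P$ has at most $\lambda-1\le Q/2$ non-root vertices. So the records $u<z$ contribute at most
\[
\max_y W_{j-1}(U_y)\le\binom{j+2g-2}{2g-1}.
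\]

{\bf Case 2:} Assume that $u\ge z$. If $g=1$, then $u=z$, and the contribution is at most $1=\binom{j}{0}$. Let $g\ge2$. Consider the full subtrees rooted at depth $\lambda$ that contain a vertex larger than $z$, together with the one-vertex tree $\{z\}$. List them as $U_0,U_1,\dots$ in decreasing order of their largest vertices. Then $u$ is a record of some $U_i$.

All vertices of depth less than $\lambda$ are at most $u$. Hence $\Fr_U(u)$ contains $\Fr_{U_i}(u)$, as well as a vertex from each of $U_0,\dots,U_{i-1}$. So $|\Fr_{U_i}(u)|\le j-i$ and $\omega_U(u)\le\omega_{U_i}(u)$. Within each $U_i$ all depths are less than $(g-1)\lambda$. The records $u\ge z$ thus contribute at most
\[
\sum_{i=0}^j\binom{j-i+2g-3}{2g-3}=\binom{j+2g-2}{2g-2}.
\]
The two contributions add up to at most $\binom{j+2g-1}{2g-1}$.
\end{proof}

\end{document}
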